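\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Dbar}{\overline{\mathcal{D}}}

\title{A short proof of the degree phase transition\\ for preferential attachment with deletion of oldest edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johansson studied a random graph that in each step either gains a vertex with $m$ preferentially attached edges, with probability $p>1/2$, or loses its $m$ oldest edges. He showed that the degree sequence decays exponentially for $p<p_0\approx0.83$ and polynomially for $p>p_0$. We give a short, self-contained proof that uses no branching process. Instead, an explicit product over the edges at a vertex is shown to be nearly a martingale, and its first and last values give the generating function of the degree. The argument also sharpens the error terms and determines the decay at $p=p_0$.
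\end{abstract}

\section{Introduction}

The preferential attachment graph of Barab\'asi and Albert \cite{ba} is a standard model for networks with heavy-tailed degrees. Its power law was established by Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{brst}. Since networks lose links as well as gain them, several authors have added deletions to the model, among them Cooper, Frieze and Vera \cite{cfv} and Chung and Lu \cite{cl}. Deijfen and Lindholm \cite{dl}, and recently Gong and Samorodnitsky \cite{gs}, found that frequent deletion of uniformly random edges destroys the power law. In their models the limiting degree frequencies satisfy a three-term recurrence.

Johansson \cite{joh} considered deleting the \emph{oldest} edges. With probability $p\in(1/2,1)$ a vertex arrives with $m$ edges, and otherwise the $m$ oldest edges disappear. The future of a vertex now depends on the ages of its edges as well as on their number. He found the degree sequence by coupling an exploration of the graph to a Crump--Mode--Jagers branching process whose individuals are edges. We know of no other proof of his result. Branching processes of edges have since been used for a related model with delays \cite{bbds}.

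In this paper we prove his main theorem, on the degree sequence, by a direct calculation in the graph. On the way we obtain his theorem on the degree of a single vertex. His separate result on components is not treated. Put
\[
\gamma=\frac p{1-p},\qquad \alpha=\frac{p}{4p-2}\ln\gamma,\qquad \Delta=\sqrt{n\ln n},
\]
and let $p_0\approx0.83113$ be the value of $p$ at which the increasing function $\alpha$ equals $1$. Let $G_n$ be the graph at time $n$, let $d(n,v)$ be the degree of $v$ in $G_n$ (zero if $v$ has not arrived), and let $\mathcal D$ be the event that the process runs out of edges.

The first theorem involves two functions $\rho(\tau),q(\tau)\in[0,1]$, defined in Section~\ref{confun}. Let $g_k(\tau)$ be the probability that $m$ independent variables sum to $k$, when each is $0$ with probability $1-q(\tau)$ and is otherwise geometric on $\{1,2,\dots\}$ with parameter $\rho(\tau)$.

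\begin{theorem}\label{thm1}
Let $1\le v\le n$ and $\tau=\log_\gamma(pn/v)$. If $v$ is at distance more than $8\Delta$ from both $pn$ and $pn/\gamma$, then uniformly in $v$ and $k\ge0$,
\[
\Pr\{d(n,v)=k\mid\Dbar\}=g_k(\tau)+O\left(\frac{\Delta\ln n}{v}\right).
\]
If $|v-pn/\gamma^i|\le8\Delta$ with $i\in\{0,1\}$, the same holds with $g_k(\tau)$ replaced by a mixture $\pi g_k(i)+(1-\pi)g_k(i^-)$ of the two one-sided limits, where $\pi=\pi(n,v)\in[0,1]$.
\end{theorem}

In the range $v\ge n/\omega$, $\omega=o(\log n)$, considered in \cite{joh}, the error is $o(n^{-1/2}\ln^{5/2}n)$, which is smaller than the bound given there. The two windows are discussed at the end of Section~\ref{distsec}.

The second theorem is the main result. It is \cite[Theorem 2]{joh}, with a logarithmic factor removed from the error in (i) and a rate added in (ii).

\begin{theorem}\label{thm2}
Condition on $\Dbar$, and let $X_k(n)$ count the vertices of degree $k$ in $G_n$. There are constants $x_k>0$, $k\ge0$, with the following properties.
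\begin{enumerate}[(i)]
\item If $p<p_0$ then $x_k=\alpha^{k(1+o_k(1))}$. If $p>p_0$ then $x_k=Ak^{-\eta-1}+O(k^{-\eta-2})$, for explicit constants $A>0$ and $\eta=\eta(p)>2$.
\item With high probability, $X_k(n)=x_kn+O(\Delta\ln^2n)$ for all $k\ge0$. In particular $X_k(n)=x_kn(1+o_n(1))$ for each fixed $k$.
\end{enumerate}
\end{theorem}

\subsection{Proof outline}

Fix the order of arrivals and deletions, and measure time by the number $j$ of vertices, which ends at $N\approx pn$. Each edge then has a known expiry time $r$. To compute $\E s^{d(n,v)}$, give the edge the weight $\varphi_r/\varphi_j$ at time $j$, where $\varphi_N=1$ and $\varphi_r=s$ for $r>N$. Let $M_j$ be the product of the weights of the edges at $v$. Then $M_N=s^{d(n,v)}$, while $M_v$ is not random. Moreover, \emph{an edge has weight $1$ when it expires}, so deletions do not change the product.

It remains to choose $\varphi$ so that arrivals cause almost no drift. On a logarithmic time scale, the condition for this is the linear equation $\Phi'(\tau)=\alpha(\Phi(\tau)-\Phi(\tau-1))$. Section~\ref{modelsec} defines the model and the solution of this equation. Section~\ref{martsec} computes the drift, and Section~\ref{distsec} deduces Theorem~\ref{thm1}. In Section~\ref{seqsec} we sum over $v$, and a single change of variable gives both tails in Theorem~\ref{thm2}.

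The drift computation replaces the exploration and coupling of \cite{joh}, the bounds on the size and depth of the branching process, and the derivation of its law from the Crump--Mode equations. An averaging argument replaces the singularity analysis used there for the asymptotics of $\rho$ and $q$.

Several ingredients have earlier sources. The logarithmic time scale, the concentration argument by half-edges and the use of a Beta integral are Johansson's. The ratio form \eqref{Fdef} of the generating function appears in a computation in \cite[Appendix B]{joh}. Our function $W$ is the scale function through which Lambert \cite[Proposition 5.6]{lam} expresses the geometric law for splitting trees, and its first-order asymptotics can also be found in \cite{lam}. The product $M_j$ is modelled on the multiplicative martingales of branching processes; see Neveu \cite{nev}. We use no result from these papers. Besides gambler's ruin and Stirling's formula, we quote only the bounded differences inequality \cite{mcd}: if $Z$ is a function of at most $M$ independent variables, and changing one of them changes $Z$ by at most $c$, then
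\begin{equation}\label{bd}
\Pr\{|Z-\E Z|\ge x\}\le2\exp\{-2x^2/(Mc^2)\},\qquad x>0.
\end{equation}

\section{The model}\label{modelsec}

We use the process defined in \cite[Section 2]{joh}. Fix $m\ge1$ and $1/2<p<1$. The multigraph $G_t$ has vertices $1,\dots,\nu_t$. For some $\kappa_t$, each of the vertices $\kappa_t,\dots,\nu_t$ \emph{owns} $m$ edges leading to smaller vertices, and there are no other edges. With probability $1-p$, we form $G_{t+1}$ by deleting the edges owned by $\kappa_t$. With probability $p$, vertex $\nu_t+1$ arrives with $m$ edges. Their other endpoints are chosen independently, each equal to $v$ with probability $d(t,v)/(2e(G_t))$.

The initial graph $G_{t_0}$ is any graph of this form with at least one edge and $o(n^{1/2})$ vertices. We take $t_0=\kappa_{t_0}+\nu_{t_0}$, so that $\kappa_t+\nu_t=t$ throughout. We assume that $n$ is large. Implied constants depend only on $m$ and $p$.

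Let $\sigma$ record which steps are arrivals. It determines all $\kappa_t$ and $\nu_t$, and hence the event $\mathcal D$. Call $\sigma$ \emph{good} if $\mathcal D$ does not occur and $|\nu_t-pt|\le2\Delta$ for $t_0\le t\le n$.

\begin{lemma}\label{goodlem}
$\Pr\{\sigma\text{ is good}\mid\Dbar\}=1-O(1/n)$.
\end{lemma}

\begin{proof}
The number of owners is a simple random walk that starts at a positive value and steps up with probability $p$, so $\Pr\{\Dbar\}\ge1-1/\gamma$. We have $|\E\nu_t-pt|\le t_0\le\Delta$, so \eqref{bd} gives $\Pr\{|\nu_t-pt|>2\Delta\}\le2n^{-2}$. Now sum over $t\le n$.
\end{proof}

\subsection{Counting time by vertices}

Fix a good $\sigma$, and write $\Pr_\sigma$ and $\E_\sigma$ for conditioning on it. Let $N=\nu_n$. For $\nu_{t_0}<j\le N$, let $G^{(j)}$ be the graph just before vertex $j$ arrives, and put $G^{(N+1)}=G_n$. The owners in $G^{(j)}$ are $a_j,\dots,j-1$, for a nondecreasing sequence $a_j$ determined by $\sigma$. Their number is $L_j=j-a_j\ge1$. Put $\beta=1-1/\gamma$. Since $\kappa_t-\nu_t/\gamma=t-\nu_t/p$, we have
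\begin{equation}\label{window}
|a_j-j/\gamma|=|L_j-\beta j|\le5\Delta.
\end{equation}

For $\nu_{t_0}<i\le N$, define the \emph{expiry time} $r_i=\max\{j\le N+1:a_j\le i\}$. Then $r_i>i$, and the edges owned by $i$ lie in $G^{(j)}$ exactly when $i<j\le r_i$. In particular they lie in $G_n$ exactly when $r_i=N+1$. Otherwise $a_{r_i}\le i<a_{r_i+1}$, so by \eqref{window},
\begin{equation}\label{expiry}
r_i=\gamma i+O(\Delta)\quad\text{whenever }r_i\le N.
\end{equation}

\subsection{Constants and functions}\label{confun}

The function $h(x)=x/(1-e^{-x})$ increases from $1$ to $\infty$ on $(0,\infty)$, and
\[
2\alpha=(\ln\gamma)/\beta=h(\ln\gamma).
\]
Thus $\alpha$ increases with $p$. When $\alpha>1$, define $\theta>0$ by $h(\theta)=\alpha$, and set
\[
\zeta=e^{-\theta},\qquad \eta=\frac{\ln\gamma}{\theta},\qquad C=\frac1{1-\alpha\zeta}.
\]
Here $C>0$, because $\alpha\zeta=\theta/(e^\theta-1)<1$. Also $h(\theta)<h(\ln\gamma)$ gives $\zeta>1/\gamma$, and so $\eta=2(1-1/\gamma)/(1-\zeta)>2$.

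Let $W$ vanish on $(-\infty,0)$, and on $[0,\infty)$ let it be the continuous solution of
\begin{equation}\label{delay}
W(0)=1,\qquad W'(\tau)=\alpha\bigl(W(\tau)-W(\tau-1)\bigr)\quad(\tau>0,\ \tau\ne1).
\end{equation}
This determines $W$ successively on $[0,1],[1,2],\dots$. For $\tau\ge0$ put
\[
\rho(\tau)=\frac1{W(\tau)},\qquad q(\tau)=1-\frac{W(\tau-1)}{W(\tau)},
\]
and for $\tau<0$ put $\rho(\tau)=1$ and $q(\tau)=0$. On $[0,\infty)$ these are the functions called $p(\tau)$ and $q(\tau)$ in \cite{joh}. For a complex number $s$ with $|s|=1$, define
\begin{equation}\label{Fdef}
\Phi(\tau)=s+(1-s)W(\tau),\qquad
F(\tau)=\frac{\Phi(\tau-1)}{\Phi(\tau)}=1-q(\tau)+\frac{q(\tau)\rho(\tau)s}{1-(1-\rho(\tau))s}.
\end{equation}
The last expression shows that $F(\tau)^m=\sum_kg_k(\tau)s^k$. All our estimates are uniform in $s$, so by Cauchy's formula they pass to the coefficients of $s^k$, uniformly in $k$.

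\begin{lemma}\label{funlem}
\begin{enumerate}[(i)]
\item $W$ is strictly increasing on $[0,\infty)$.
\item $|\Phi|$ is nondecreasing and at least $1$, so $|F|\le1$. Outside $\{0,1\}$ we have $\Phi'=\alpha(1-F)\Phi$. On each of $(-\infty,0)$, $[0,1)$ and $[1,\infty)$, the function $F$ is $2\alpha$-Lipschitz and every $g_k$ is $2\alpha m$-Lipschitz.
\item If $\alpha<1$ then $W(\tau)\to1/(1-\alpha)$ as $\tau\to\infty$.
\item If $\alpha>1$ then $|W(\tau)-Ce^{\theta\tau}|<C$ for all $\tau\ge-1$.
\end{enumerate}
\end{lemma}

The short proof is in Appendix~\ref{app}.

\section{An approximate martingale}\label{martsec}

Fix a good $\sigma$ and a vertex $v$ with $10\Delta/\beta\le v\le N$. Then $v>\nu_{t_0}$, and \eqref{window} gives $L_j\ge\beta j/2$ for $j\ge v$. For $v<j\le N$, let $d_j$ be the degree of $v$ in $G^{(j)}$, and let $\xi_j$ be the number of edges that $j$ sends to $v$. Given the choices $\mathcal F_{j-1}$ of all earlier vertices,
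\[
\xi_j\sim\mathrm{Bin}(m,Y_j),\qquad\text{where }Y_j=\frac{d_j}{2mL_j}\le1.
\]
We need just one preliminary estimate. Write $\|Y\|=(\E_\sigma Y^2)^{1/2}$.

\begin{lemma}\label{momlem}
$\|Y_j\|=O(1/v)$ for $v<j\le N$.
\end{lemma}

\begin{proof}
Choose $j$ to maximize $y=\|Y_j\|$, and put $z=mL_jy$. Counting the edges at $v$ by their owners gives
\[
d_j\le m+\sum_imY_i+\sum_i(\xi_i-mY_i),
\]
where $i$ runs over the at most $L_j$ owners in $G^{(j)}$ that exceed $v$. The terms of the last sum are martingale differences, each with variance at most $m\E_\sigma Y_i\le my$. Taking norms, we get $2z\le m+z+\sqrt z$. Hence $z\le2m+1$, and $y=O(1/L_j)=O(1/v)$.
\end{proof}

For $1\le j\le N+1$ set
\[
\tau_j=\log_\gamma(N/j),\qquad \varphi_j=\Phi(\tau_j),\qquad
\varepsilon_j=\begin{cases}1,&|j-N/\gamma|\le6\Delta,\\ \Delta/j,&\text{otherwise.}\end{cases}
\]
Thus $\varphi_N=1$, $\varphi_{N+1}=s$ and $\sum_j\varepsilon_j=O(\Delta\ln n)$.

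\begin{lemma}\label{mainlem}
We have
\[
\E_\sigma s^{d(n,v)}=\left(\frac{\varphi_{r_v}}{\varphi_v}\right)^m+O\left(\frac{\Delta\ln n}v\right)
=F(\tau_v)^m+O\left(\varepsilon_v+\frac{\Delta\ln n}v\right).
\]
\end{lemma}

\begin{proof}
We first check that for $v\le j\le N$,
\begin{equation}\label{ratios}
\frac{\varphi_{j-1}}{\varphi_j}=\exp\left\{\frac{1-F(\tau_j)+O(\varepsilon_j)}{2L_j}\right\},
\qquad
\frac{\varphi_{r_j}}{\varphi_j}=F(\tau_j)+O(\varepsilon_j).
\end{equation}
Both follow from Lemma~\ref{funlem}(ii). The first ratio equals $\exp\{\alpha\int_{\tau_j}^{\tau_{j-1}}(1-F)\}$, and by \eqref{window},
\[
\alpha(\tau_{j-1}-\tau_j)=\frac1{2\beta}\ln\frac j{j-1}=\frac{1+O(\Delta/j)}{2L_j}.
\]
On the interval of integration $F=F(\tau_j)+O(\varepsilon_j)$, since this interval can contain the jump at $1$ only if $\varepsilon_j=1$. This gives the first estimate.

The second is trivial if $\varepsilon_j=1$, as $\varphi_{r_j}/\varphi_j$ and $F(\tau_j)$ have modulus at most $1$. If $j>N/\gamma+6\Delta$, then $r_j=N+1$ by \eqref{window}, and $\varphi_{r_j}=s=\Phi(\tau_j-1)$. If $j<N/\gamma-6\Delta$, then $r_j\le N$. In that case $\tau_{r_j}$ and $\tau_j-1$ differ by $O(\Delta/j)$, by \eqref{expiry}, and both lie in $[0,\tau_j]$, where $|\Phi'|\le2\alpha|\varphi_j|$. This proves \eqref{ratios}.

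Now write $r(e)=r_i$ for an edge $e$ owned by $i$, and define
\[
M_j=\prod_{e\in G^{(j+1)}:\ v\in e}\frac{\varphi_{r(e)}}{\varphi_j},\qquad v\le j\le N.
\]
Then $M_j$ is determined by $\mathcal F_j$, and
\[
|M_j|\le1,\qquad M_v=(\varphi_{r_v}/\varphi_v)^m,\qquad M_N=s^{d(n,v)}.
\]
The edges deleted between $G^{(j)}$ and $G^{(j+1)}$ have $r(e)=j$. Including them in $M_j$ would only add factors equal to $1$. Therefore, for $j>v$,
\[
M_j=M_{j-1}\left(\frac{\varphi_{j-1}}{\varphi_j}\right)^{d_j}\left(\frac{\varphi_{r_j}}{\varphi_j}\right)^{\xi_j}.
\]
Put $u=1-F(\tau_j)$, so $|u|\le2$. By \eqref{ratios} and the binomial law of $\xi_j$,
\begin{align*}
\E_\sigma[M_j\mid\mathcal F_{j-1}]
&=M_{j-1}\,e^{mY_j(u+O(\varepsilon_j))}\bigl(1-Y_j(u+O(\varepsilon_j))\bigr)^m\\
&=M_{j-1}+O(\varepsilon_jY_j+Y_j^2),
\end{align*}
since the linear terms $\pm mY_ju$ cancel. Summing over $j$ and applying Lemma~\ref{momlem},
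\[
\E_\sigma M_N-M_v=O\left(\frac{\Delta\ln n}{v}+\frac n{v^2}\right)=O\left(\frac{\Delta\ln n}v\right),
\]
where we used $n\le\Delta^2\le\Delta v$. This is the first equality of the lemma. The second follows from \eqref{ratios} with $j=v$.
\end{proof}

\section{The degree distribution}\label{distsec}

Taking coefficients in Lemma~\ref{mainlem}, we find that for every good $\sigma$,
\begin{equation}\label{pointwise}
\Pr\nolimits_\sigma\{d(n,v)=k\}=g_k(\tau_v)+O\left(\varepsilon_v+\frac{\Delta\ln n}v\right),\qquad1\le v\le N,\ k\ge0.
\end{equation}
The vertices $v<10\Delta/\beta$ may be included because the estimate is trivial for them.

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma~\ref{goodlem} it is enough to average over good $\sigma$. For these, $|N-pn|\le2\Delta$.

Suppose first that $v$ lies outside both windows. If $v>pn$, then $v>N$ and $\tau<0$, so both distributions are concentrated at $0$. If $v<pn$, then $v\le N$ and $\varepsilon_v=\Delta/v$. Moreover $\tau_v$ and $\tau$ are nonnegative, lie on the same side of $1$, and differ by $O(\Delta/n)$. The claim follows from \eqref{pointwise} and Lemma~\ref{funlem}(ii).

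In the window $i=0$, either $v>N$ and the law is $g_k(0^-)$, or $0\le\tau_v=O(\Delta/n)$ and \eqref{pointwise} gives $g_k(0)$. In the window $i=1$ we have $\varphi_v=\Phi(1)+O(\Delta/n)$. By \eqref{expiry}, $\varphi_{r_v}$ is either $s$ or $1+O(\Delta/n)$. Thus $\varphi_{r_v}/\varphi_v$ is within $O(\Delta/n)$ of $F(1^-)$ or $F(1)$ respectively, and the first equality of Lemma~\ref{mainlem} applies. In both windows $\sigma$ decides which alternative holds, so averaging gives a mixture.
\end{proof}

For $m=1$ the mixture is again either zero or geometric, with an adjusted value of $q$, as stated in \cite{joh}. For $m\ge2$ the statement there needs this small correction inside the windows, because the $m$ edges of a vertex arrive and expire together. For example, let the number of initial edges tend to infinity, so that $\Pr\{\mathcal D\}\to0$. By the central limit theorem and the proof above, $v=\lfloor pn\rfloor$ has degree $0$ or $m$, each with probability $1/2+o(1)$. This is not the limit of a sum of $m\ge2$ independent, identically distributed, nonnegative integer variables. Theorem~\ref{thm2} is unaffected.

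\section{The degree sequence}\label{seqsec}

We prove Theorem~\ref{thm2} with
\begin{equation}\label{xk}
x_k=p\int_0^1g_k(\log_\gamma(1/x))\,dx=p\ln\gamma\int_0^\infty\gamma^{-\tau}g_k(\tau)\,d\tau.
\end{equation}
These numbers are positive, because $0<q(\tau),\rho(\tau)<1$ for $\tau>1$.

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Fix a good $\sigma$. By Lemma~\ref{funlem}(ii), the function $x\mapsto g_k(\log_\gamma(N/x))$ varies by $O(1/v)$ on $[v-1,v]$, for all but at most three values of $v\le N$. Summing \eqref{pointwise} therefore gives
\[
\E_\sigma X_k(n)=\int_0^Ng_k(\log_\gamma(N/x))\,dx+O(\Delta\ln^2n)=x_kn+O(\Delta\ln^2n).
\]

For concentration we argue as in \cite{joh}. Name each half-edge by the owner of its edge, the index of that edge in $\{1,\dots,m\}$, and whether it is the owner's end or the far end. The $2mL_j$ names present in $G^{(j)}$ depend only on $\sigma$. Let each edge of $j$ pick one of them uniformly, and place its far end at the vertex carrying that half-edge. This generates $G_n$ from at most $mn$ independent picks.

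Draw an arrow from each such far end to the older half-edge it picked. The arrows form a forest, and all half-edges in one tree lie at the same vertex. Changing one pick reattaches one subtree, so it moves a set of half-edges from one vertex to one other vertex, or moves nothing. Hence $X_k(n)$ changes by at most $2$. By \eqref{bd},
\[
\Pr\nolimits_\sigma\{|X_k(n)-\E_\sigma X_k(n)|\ge\Delta\ln n\}\le2\exp\{-(\ln^3n)/(2m)\}.
\]
No degree exceeds $mn$, so a union bound over $k$ and Lemma~\ref{goodlem} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Let $k\ge m$. Splitting according to the number $\ell$ of nonzero summands,
\[
g_k=\sum_{\ell=1}^m\binom m\ell\binom{k-1}{\ell-1}(1-q)^{m-\ell}q^\ell\rho^\ell(1-\rho)^{k-\ell}.
\]
The function $\rho$ decreases strictly from $1$ to a limit $\rho_\infty$, and \eqref{delay} says that $\rho'=-\alpha q\rho$. Taking $\rho$ as the variable of integration in \eqref{xk} gives the exact formula
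\begin{equation}\label{exact}
x_k=(4p-2)\sum_{\ell=1}^m\binom m\ell\binom{k-1}{\ell-1}\int_{\rho_\infty}^1w_\ell\,\rho^{\ell-1}(1-\rho)^{k-\ell}\,d\rho,
\end{equation}
where $w_\ell=\gamma^{-\tau}(1-q)^{m-\ell}q^{\ell-1}$. Note that $0\le w_\ell\le1$, and that $w_\ell>0$ when $\tau>1$.

\medskip\noindent{\bf Case 1: $\alpha<1$.}
By Lemma~\ref{funlem}(iii), $\rho_\infty=1-\alpha$, so $x_k=O(k^{m-1}\alpha^k)$. For any $0<\delta<\alpha$, the part of the term $\ell=1$ with $\rho<1-\alpha+\delta$ is at least $c_\delta(\alpha-\delta)^k$, where $c_\delta>0$. Hence $x_k^{1/k}\to\alpha$, as required.

\medskip\noindent{\bf Case 2: $\alpha>1$.}
By Lemma~\ref{funlem}(iv), $\rho_\infty=0$, and for all $\tau\ge0$,
\[
e^{-\theta\tau}=C\rho\,(1+O(\rho)),\qquad 1-q=\zeta+O(\rho).
\]
Since $\gamma^{-\tau}=(e^{-\theta\tau})^\eta$, it follows that
\[
w_\ell=C^\eta\zeta^{m-\ell}(1-\zeta)^{\ell-1}\rho^\eta+O(\rho^{\eta+1}).
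\]
For fixed $b>0$, the Beta integral and Stirling's formula give
\[
\binom{k-1}{\ell-1}\int_0^1\rho^{b+\ell-1}(1-\rho)^{k-\ell}\,d\rho
=\frac{\Gamma(\ell+b)\,\Gamma(k)}{\Gamma(\ell)\,\Gamma(k+b+1)}
=\frac{\Gamma(\ell+b)}{\Gamma(\ell)}k^{-b-1}+O(k^{-b-2}).
\]
Using this in \eqref{exact} with $b=\eta$ and $b=\eta+1$, we obtain $x_k=Ak^{-\eta-1}+O(k^{-\eta-2})$, where
\[
A=(4p-2)\,C^\eta\sum_{\ell=1}^m\binom m\ell\zeta^{m-\ell}(1-\zeta)^{\ell-1}\frac{\Gamma(\ell+\eta)}{\Gamma(\ell)}>0.\qedhere
\]
\end{proof}

\section{Concluding remarks}

As $p\to1$ we have $\zeta\to0$, $C\to1$ and $\eta\to2$. So $A\to2m(m+1)$, in agreement with the tail $2m(m+1)k^{-3}$ of the model without deletions \cite{brst}.

Theorem~\ref{thm1}, Theorem~\ref{thm2}(ii) and \eqref{exact} also hold at $p=p_0$, where \cite{joh} gives no tail estimate. At this point
\[
x_k=\exp\bigl\{-\sqrt{2k\ln\gamma}+O(\ln k)\bigr\}.
\]
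Indeed, for $\alpha=1$, identity \eqref{identity} below with $\lambda=0$ shows that $W(\tau)-2\tau$ equals its own mean over $[\tau-1,\tau]$. It is therefore bounded, by the argument for Lemma~\ref{funlem}(iv). Hence $\rho_\infty=0$, $q(\tau)\to0$ and $\gamma^{-\tau}=\Theta(e^{-(\ln\gamma)/(2\rho)})$. The upper bound now follows from \eqref{exact} and the inequality $k\rho+(\ln\gamma)/(2\rho)\ge\sqrt{2k\ln\gamma}$. For the lower bound, keep the term $\ell=1$ and integrate over an interval of length $1/k$ starting at $\rho=\sqrt{(\ln\gamma)/(2k)}$.

\appendix

\section{Proof of Lemma \ref{funlem}}\label{app}

{\bf Proof of (i).} On $[0,1]$ we have $W(\tau)=e^{\alpha\tau}$. On $(1,\infty)$ the derivative $W'$ is continuous, and $W'(1^+)>0$. At a first zero $\tau$ of $W'$ we would have $W(\tau)>W(\tau-1)$, contradicting \eqref{delay}.

\medskip\noindent{\bf Proof of (ii).} For $\tau<0$ we have $|\Phi|=|s|=1$. For $\tau\ge0$, write $\Phi=1+(1-s)(W-1)$. Since $\mathrm{Re}(1-s)\ge0$, part (i) shows that $|\Phi|$ is nondecreasing from $|\Phi(0)|=1$. Equation \eqref{delay} gives $\Phi'=\alpha(1-F)\Phi$, and hence
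\[
F'(\tau)=\alpha F(\tau)\bigl(F(\tau)-F(\tau-1)\bigr),\qquad\tau\notin\{0,1,2\}.
\]
So $|F'|\le2\alpha$ and $|(F^m)'|\le2\alpha m$. As $F$ is continuous on each of the three intervals, the Lipschitz bounds follow.

\medskip\noindent{\bf Proof of (iii) and (iv).} If a real number $\lambda$ satisfies $\lambda=\alpha(1-e^{-\lambda})$, then
\begin{equation}\label{identity}
W(\tau)=e^{\lambda\tau}+\alpha\int_{\tau-1}^\tau e^{\lambda(\tau-1-y)}W(y)\,dy,\qquad\tau\ge0.
\end{equation}
To see this, call the last term $I(\tau)$. Then $I'(\tau)=\lambda I(\tau)+\alpha e^{-\lambda}W(\tau)-\alpha W(\tau-1)$ for $\tau\ne0,1$. So $(W-I)'=\lambda(W-I)$ by \eqref{delay}, and $W(0)-I(0)=1$.

For $\alpha<1$ take $\lambda=0$. By (i) we get $W\le1+\alpha W$, so $W$ has a finite limit $L$, and $L=1+\alpha L$. This proves (iii).

For $\alpha>1$ take $\lambda=\theta$, and put $R(\tau)=W(\tau)-Ce^{\theta\tau}$. Since $C=1+\alpha\zeta C$, identity \eqref{identity} becomes
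\[
R(\tau)=\alpha\int_{\tau-1}^\tau e^{\theta(\tau-1-y)}R(y)\,dy,\qquad\tau\ge0.
\]
The kernel is positive and has total mass $\alpha(1-e^{-\theta})/\theta=1$, so $R(\tau)$ is an average of earlier values of $R$. Now $|R|<C$ on $[-1,0)$, and $R$ is continuous on $[0,\infty)$. Hence there can be no first $\tau\ge0$ with $|R(\tau)|\ge C$. This proves (iv). \qed

\end{document}
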